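\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage{algorithmicx, algpseudocode}
\usepackage{hyperref}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Sep}{\textsc{Sep}}
\newcommand{\subb}[1]{_{(#1)}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nb}{nb}
\DeclareMathOperator{\poly}{poly}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{hyp}{Hypothesis}
\renewcommand{\thehyp}{\Alph{hyp}}

\title{The Optimal Trade-off for Low Rank Approximation with Outliers}
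\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In PCA with outliers, we are given a $d\times n$ matrix and must discard $m$ columns so that the rest are as close as possible to a $k$-dimensional subspace. Bhaskara and Kumar obtained $(1+\eps)$ times the optimal error by discarding $(1+\delta)m$ columns and using the span of $O(k\eps^{-6}(\log(n/m)+1/\delta))$ columns. We give a deterministic polynomial time algorithm that needs only $k+\lceil k/\min\{\eps,\delta\}\rceil$ columns. If the subspace need not be spanned by columns, we lose nothing in the error: whenever $1/a+1/b\le1$, we match the optimum with dimension $ak+1$ and $bm+1$ discarded columns. This threshold is sharp. For $1/a+1/b>1$, we show that no finite approximation factor is achievable, assuming the small set expansion hypothesis. The same conclusion follows from $\mathrm P\ne\mathrm{NP}$ and a recently announced hardness result for sparsest cut.
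\end{abstract}

\section{Introduction}
The singular value decomposition (SVD) finds the best low rank approximation of a matrix efficiently, but a single corrupted column can change its answer completely. A natural remedy is to let the algorithm ignore some columns. The resulting problem has no multiplicative approximation in polynomial time under standard assumptions, so one allows a larger subspace and a few more ignored columns. In this paper we determine how much of each is needed.

\paragraph{PCA with outliers.} The input is a matrix $A\in\R^{d\times n}$ with columns $a_1,\dots,a_n$, and integers $k\ge1$ and $m\ge0$. For a subspace $V$ and a set $\cO\subseteq[n]$ of discarded columns, let
\[ \cost(V,\cO)=\sum_{i\notin\cO}\norm{\Pi_V^\perp a_i}^2,\qquad
\OPT=\min_{\dim V\le k,\ |\cO|\le m}\cost(V,\cO), \]
where $\Pi_V^\perp$ is the projection orthogonal to $V$. We make no assumptions on the columns.

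\subsection{Background and related work}
The closest work is that of Bhaskara and Kumar~\cite{BK}. Their main theorem achieves cost $(1+\eps)\OPT$ with $|\cO|\le(1+\delta)m$, where $V$ is spanned by
\[ O\Big(\frac{k}{\eps^6}\Big(\log\frac nm+\frac1\delta\Big)\Big) \]
columns. To our knowledge, this has remained the best polynomial time guarantee of its kind that holds for all inputs. Their other algorithm exceeds both $k$ and $m$ by a factor $\log(\norm{A}_F^2/(\eps\,\OPT))$. They ask whether the dependence on $\eps$ and $\delta$ can be improved.

Later results are of different kinds. Deshpande and Pratap~\cite{DP} discard only $m$ columns, but assume that the inliers account for a given fraction of the error of the optimal subspace on all of $A$. The algorithms of~\cite{SFGP,DFPS} take time exponential in the dimension or the rank. Gao, Shan, Srinivas and Vijayaraghavan~\cite{GSSV} study the maximum distance for unit vectors. If a subspace of dimension $(1-8\gamma)d$ is $\eps^{4/\gamma}$-close to all but $m$ of them, they find one of dimension $(1-\gamma)d$ that is $\eps$-close to all but $O(m/\gamma)$.

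Without outliers, column selection is well understood. Building on volume sampling~\cite{DRVW,DR}, Guruswami and Sinop~\cite{GS} showed that $r$ columns achieve $\frac{r+1}{r+1-k}$ times the best rank-$k$ error, and that a factor $1+k/r-o(1)$ is unavoidable.

\paragraph{Subspace recovery.} The case $\OPT=0$ is known as robust subspace recovery. Hardt and Moitra~\cite{HM} solve it under a general position assumption when the fraction of inliers exceeds $k/d$; Tyler's estimator has the same threshold (see~\cite{LZ}). They prove hardness from small set expansion when $k/d$ is a sufficiently small constant, and ask for hardness under standard assumptions. The lower bounds of~\cite{BK,GSSV} build on their reduction. On the algorithmic side, when $\OPT=0$ the trade-off below can be obtained by minimizing a submodular function (a multiple of the rank, plus the number of discarded columns). This is the Lagrangian argument used for unbalanced cuts in~\cite{HKPS}. The difficulty for algorithms thus lies in the case of positive error.

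\paragraph{Reweighting methods.} Rescaling vectors to equalize their leverage is the idea behind Tyler's estimator~\cite{Tyler} and Forster's transform~\cite{Forster}. Cohen et al.~\cite{CLMMPS} showed that all leverage scores can be capped by scaling down a few vectors. Our algorithms are variants of this idea.

\subsection{Our results}
We give two deterministic algorithms. The first may return any subspace.

\begin{theorem}\label{thm:svd}
Let $t\ge1$ be an integer and $\kappa>k$ a rational number with $\gamma:=1-k/\kappa-m/t>0$. Write $\kappa=r+\theta$, where $r$ is an integer and $0\le\theta<1$. In time polynomial in the input size and $1/\gamma$, we can find $V$ and $\cO$ with
\[ \dim V\le r,\qquad |\cO|\le t,\qquad \cost(V,\cO)\le\frac{\OPT}{1-\theta}. \]
\end{theorem}

Two choices of parameters are of particular interest.
\begin{itemize}
\item Let $a,b>1$ satisfy $1/a+1/b\le1$. Take $\kappa=\lceil ak\rceil$ and $t=\lfloor bm\rfloor+1$, so that $\gamma\ge1/(\kappa t)$. In polynomial time we get \emph{cost at most $\OPT$}, with dimension at most $ak+1$ and at most $bm+1$ discarded columns.
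\item Take $\kappa=k+\frac{\eps}{1+\eps}$ and $t=\lceil m(1+k+k/\eps)\rceil+1$. In time polynomial in the input size and $1/\eps$, we get cost $(1+\eps)\OPT$ with \emph{no increase in the dimension}.
\end{itemize}

Our main result is column based. It says that the bound of Guruswami and Sinop survives in the presence of outliers, with the same factor governing the number of discarded columns.

\begin{theorem}\label{thm:main}
Let $r\ge k$ be an integer, let $\rho=\frac{r+1}{r+1-k}$, and let $t>\rho m$ be an integer. In polynomial time, we can find a subspace $V$ spanned by at most $r$ columns of $A$, and a set $\cO$ with $|\cO|\le t$, such that $\cost(V,\cO)\le\rho\cdot\OPT$.
\end{theorem}

\begin{corr}\label{cor:main}
For all $\eps,\delta>0$, in polynomial time we can find $V$ and $\cO$ such that (a) $|\cO|\le(1+\delta)m$, (b) $\cost(V,\cO)\le(1+\eps)\OPT$, and (c) $V$ is spanned by at most $k+\lceil k/\min\{\eps,\delta\}\rceil$ columns of $A$.
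\end{corr}

\paragraph{Technique.} Both algorithms shrink the matrix until every column has mass at most $\tau$ and every direction has mass at most $\nu$. The optimal solution can then remove at most $k\nu+m\tau$ of the remaining mass. We arrange that the columns we discard, or the directions we select, remove at least as much. This resembles the use of a maximal matching to approximate vertex cover. For Theorem~\ref{thm:main}, the shrinking of directions is done implicitly by volume sampling.

\paragraph{Limits of approximation.} Outside the range $1/a+1/b\le1$, the problem is intractable.

\begin{theorem}\label{thm:hard}
Let $a,b\ge1$ be constants with $1/a+1/b>1$. Assume either Hypothesis~\ref{hyp:sse} or Hypothesis~\ref{hyp:usc} of Section~\ref{sec:sources}. Then, given an instance with $\OPT=0$, it is NP-hard to find a subspace of dimension at most $ak+1$ that contains all but $bm+1$ of the columns.
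\end{theorem}

Hypothesis~\ref{hyp:sse} is the small set expansion hypothesis. Hypothesis~\ref{hyp:usc} is a hardness statement for sparsest cut, which is supplied by a recent preprint of OpenAI~\cite{OAI} (see also Bonnet~\cite{Bonnet}). We have not verified that proof, and so we list the statement as a hypothesis. Granting it, Theorem~\ref{thm:hard} is plain NP-hardness, which answers the question of~\cite{HM}.

\paragraph{Dependence on $\eps$ and $\delta$.} By Theorem~\ref{thm:hard} with $b=1+\delta$, no constant smaller than $1+1/\delta$ can multiply $k$ in the dimension. By~\cite{GS}, $k/\eps$ columns are needed even when $m=0$. So the bound in Corollary~\ref{cor:main} has the optimal constant when $\delta\le\eps$, and is within an additive $k+1$ of optimal otherwise.

\paragraph{Open problems, directions.} The additive gap just mentioned is already present without outliers, and we do not close it. Our running times are large polynomials, and faster algorithms with the same trade-off would be useful. We also do not treat entry-wise $\ell_p$ error, which is considered in~\cite{BK}.

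\section{Notation and preliminaries}
We assume that $A$ is rational, and scale it to have integer entries. Let $\Gamma=\norm{A}_F^2$. For $T\subseteq[n]$, we write $\overline T$ for the complement, $A\subb T$ for the submatrix with columns $T$, and $\Pi_T^\perp$ for the projection orthogonal to these columns. The squared Frobenius error of the best rank-$k$ approximation of $B$ is $\err_k(B)$. Eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ are listed in decreasing order.

Fix an optimal set $\cI$ of inliers, so that $|\overline\cI|\le m$ and $\OPT=\err_k(A\subb\cI)$. For weights $w\in(0,1]^n$, let
\[ M(w)=\sum_i w_i\,a_ia_i^T. \]

\paragraph{Bounding the optimum.} The next lemma is our only lower bound on $\OPT$. Its proof follows the usual bound on the sum of ridge leverage scores~\cite{CMM}.

\begin{lemma}\label{lem:charge}
Let $w\in(0,1]^n$ and $0\preceq Q\preceq I$, and put $\ell_i=w_i\,a_i^TQa_i$. Suppose that $\ell_i\le\tau$ for all $i$, and that $x^TQx\le\nu$ whenever $xx^T\preceq M(w)$. Then
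\[ \sum_i\ell_i\le\OPT+k\nu+m\tau. \]
\end{lemma}
\begin{proof}
The outliers contribute at most $m\tau$. Let $M'=\sum_{i\in\cI}w_ia_ia_i^T$, and write its spectral decomposition as $\sum_jx_jx_j^T$, with $\norm{x_j}^2=\lambda_j(M')$. The inliers contribute $\tr(QM')=\sum_jx_j^TQx_j$. Since $x_jx_j^T\preceq M(w)$, each of the first $k$ terms is at most $\nu$. Since $Q\preceq I$, the other terms sum to at most $\sum_{j>k}\lambda_j(M')$. This is at most $\OPT$, because $M'\preceq A\subb\cI A\subb\cI^T$.
\end{proof}

\section{Reweighted SVD}
This section proves Theorem~\ref{thm:svd}. We may assume that $t<n$ and $\rk(A)>r$, as otherwise cost zero is trivial to achieve. In particular, $1<\kappa<n$.

\paragraph{Algorithm outline.} For a parameter $\Lambda>0$, we set the two caps to
\[ \nu=\Lambda/\kappa,\qquad\tau=\Lambda/t. \]
A convex program finds a shrinking that respects both. As $\Lambda$ decreases, there comes a point where either $t$ columns or $r+1$ directions have reached their cap. At that point, we discard the $t$ columns of smallest weight. The algorithm simply tries a fine grid of values of $\Lambda$.

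We search the range between $\Lambda_0=\Gamma^{-n}/2$ and $\Lambda_1=2n\Gamma$, and use the parameters
\[ \xi=\frac{\gamma}{14n},\quad Y=\Big\lceil\ln\frac{n\Gamma}{\Lambda_0}\Big\rceil,\quad \zeta=\frac\xi Y,\quad K=1+2nY,\quad \beta=\frac{\zeta\xi^2}{128K}. \]
Let $\phi(x)=x$ for $x\le1$, and $\phi(x)=1+\ln x$ for $x\ge1$. This function is concave, increasing and continuously differentiable. For $y\in\R^n_{\ge0}$, put $w_i=e^{-y_i}$ and $M=M(w)$, and define
\[ f_\Lambda(y)=\frac t\kappa\tr\phi(M/\nu)+\sum_iy_i+\frac\zeta2\norm y^2,\qquad Q=\phi'(M/\nu),\qquad \ell_i=w_i\,a_i^TQa_i. \]
Thus $Q$ has the same eigenvectors as $M$, with eigenvalues $\min\{1,\nu/\lambda_j(M)\}$ (equal to $1$ on the kernel of $M$).

\begin{algorithm}[h]
\caption{Reweighted SVD}\label{alg:svd}
{\bf Input:} Matrix $A$, parameters $k,m,\kappa,t$.\quad {\bf Output:} A subspace $V$ and a set $\cO$.
\begin{algorithmic}[1]
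\For{each $\Lambda'$ in a grid from $\Lambda_0$ to $\Lambda_1$ with consecutive ratios at most $e^\beta$}
\State Find $\tilde y\in[0,Y]^n$ that minimizes $f_{\Lambda'}$ up to an additive $\beta$.
\State Let $\cO$ index the $t$ largest coordinates of $\tilde y$.
\If{$\rk(A\subb{\overline\cO})\le r$} let $V$ be the column span of $A\subb{\overline\cO}$.
\Else{} find $V$ of dimension $r$ with $\cost(V,\cO)\le\err_r(A\subb{\overline\cO})+\gamma\Lambda_0/2$.
\EndIf
\EndFor
\State \Return the pair $(V,\cO)$ of least cost.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:convex}
Let $\Lambda\in[\Lambda_0,\Lambda_1]$.
\begin{enumerate}
\item[(a)] $f_\Lambda$ is $\zeta$-strongly convex, and so has a unique minimizer $y(\Lambda)$ over $y\ge0$.
\item[(b)] The minimizer lies in $[0,Y]^n$. It satisfies $\ell_i\le(1+\xi)\tau$ for all $i$, and $\ell_i\ge\tau$ whenever $y_i>0$.
\item[(c)] $y(\Lambda)$ is continuous in $\Lambda$. Further, if $|\ln(\Lambda/\Lambda')|\le\beta$ and $\tilde y\ge0$ minimizes $f_{\Lambda'}$ up to an additive $\beta$, then $\norm{\tilde y-y(\Lambda)}\le\xi/4$.
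\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $l\le\rk(A)$, the product $\lambda_1(M)\cdots\lambda_l(M)$ is the top eigenvalue of the $l$th exterior power of $M$. By the Cauchy--Binet formula,
\[ \sum_{j\le l}\ln\lambda_j(M)=\max_{\norm z=1}\ \ln\sum_{|S|=l}e^{-\sum_{i\in S}y_i}\Big\langle z,\bigwedge_{i\in S}a_i\Big\rangle^2 . \]
This is a maximum of log-sum-exp functions, and hence is convex in $y$. One checks directly that $\phi(e^x)=\int_{-\infty}^0e^u\max\{x-u,0\}\,du$. Therefore
\[ \tr\phi(M/\nu)=\int_{-\infty}^0e^u\max_{0\le l\le\rk(A)}\ \sum_{j\le l}\big(\ln(\lambda_j(M)/\nu)-u\big)\,du \]
is convex in $y$.

(b) The gradient of $X\mapsto\tr\phi(X)$ is $\phi'(X)$, so $\partial f_\Lambda/\partial y_i=-\ell_i/\tau+1+\zeta y_i$. At the minimizer, we thus have $\ell_i\le(1+\zeta y_i)\tau$, with equality if $y_i>0$. If $y_i>0$, then $\tau\le\ell_i\le e^{-y_i}\Gamma$, which gives $y_i\le\ln(\Gamma/\tau)\le Y$. Finally, $\zeta Y=\xi$.

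(c) Evaluating at $y=(Y,\dots,Y)$ and using $\phi(x)\le x$ gives $\min f_\Lambda\le K$. For $c\ge1$ and $x\ge0$ we have $\phi(x)\le\phi(cx)\le c\phi(x)$. So $f_\Lambda$ and $f_{\Lambda'}$ are pointwise within a factor $e^\beta$ of each other, and
\[ f_\Lambda(\tilde y)\le e^{\beta}\big(e^\beta\min f_\Lambda+\beta\big)\le\min f_\Lambda+4\beta K. \]
Strong convexity gives $\norm{\tilde y-y(\Lambda)}^2\le8\beta K/\zeta=\xi^2/16$. The same computation with $\tilde y=y(\Lambda')$ and $\beta\to0$ proves continuity.
\end{proof}

\begin{lemma}\label{lem:critical}
In some iteration of Algorithm~\ref{alg:svd}, either $\rk(A\subb{\overline\cO})\le r$, or
\[ (1-\theta)\err_r(A\subb{\overline\cO})\le\OPT-\gamma\Lambda_0/2. \]
\end{lemma}
\begin{proof}
All quantities below are evaluated at $y=y(\Lambda)$. Let $u$ be the $t$th largest coordinate of $y$, and consider the continuous function
\[ g(\Lambda)=\max\{u/\xi,\ \lambda_{r+1}(M)/\nu\}. \]
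At $\Lambda_1$ we have $\tau,\nu>\Gamma$. So $y=0$ by Lemma~\ref{lem:convex}(b), and $g(\Lambda_1)<1$. Fix $\Lambda$ with $g(\Lambda)=1$ if one exists. Otherwise fix $\Lambda=\Lambda_0$, in which case $g(\Lambda)<1$.

Consider the iteration for the grid point nearest to $\Lambda$. By Lemma~\ref{lem:convex}(c), we have $y_i\ge u-\xi/2$ for $i\in\cO$, and $y_i\le u+\xi/2$ for $i\notin\cO$. As $u\le\xi$, it follows that
\begin{equation}\label{eq:kept}
w_i\ge e^{-2\xi}\quad\text{for all }i\notin\cO.
\end{equation}

Suppose first that $\Lambda=\Lambda_0$ and $g(\Lambda)<1$. By~\eqref{eq:kept}, the integer matrix $A\subb{\overline\cO}A\subb{\overline\cO}^T$ has $\lambda_{r+1}\le e^{2\xi}\nu<\Gamma^{-n}$. It has at most $n$ non-zero eigenvalues, each at most $\Gamma$, and their product is a positive integer. So each of them is at least $\Gamma^{-n}$, and the rank is at most $r$.

Now suppose that $g(\Lambda)=1$, and let
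\[ L=\sum_i\ell_i=\tr(QM)=\sum_j\min\{\lambda_j(M),\nu\}. \]
If $xx^T\preceq M$, then $x^TQx\le\lambda_1(Q^{1/2}MQ^{1/2})\le\nu$. So Lemma~\ref{lem:charge} gives
\begin{equation}\label{eq:L}
L\le\OPT+k\nu+m(1+\xi)\tau\le\OPT+(1-\gamma+\xi)\Lambda.
\end{equation}
Let $P$ be the projection orthogonal to the top $r$ eigenvectors of $M$. Since $\lambda_{r+1}(M)\le\nu$, we have $P\preceq Q$. Put $E=\sum_{i\notin\cO}w_i\norm{Pa_i}^2$. We claim that $(1-\theta)E\le L-\Lambda$.

\paragraph{Case 1.} $u=\xi$. Every $i\in\cO$ has $y_i>0$, and hence $\ell_i\ge\tau$. Thus $E\le\sum_{i\notin\cO}\ell_i\le L-t\tau=L-\Lambda$.

\paragraph{Case 2.} $\lambda_{r+1}(M)=\nu$. Here $E\le\tr(PM)=L-r\nu$, and $L-r\nu\ge\nu$. Thus $(1-\theta)E\le L-r\nu-\theta\nu=L-\Lambda$.

\medskip
This proves the claim. We also have $E\le L\le2n\tau\le2n\Lambda$. By~\eqref{eq:kept}, $\err_r(A\subb{\overline\cO})\le e^{2\xi}E\le E+6n\xi\Lambda$. Together with the claim and~\eqref{eq:L}, this yields
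\[ (1-\theta)\err_r(A\subb{\overline\cO})\le\OPT-(\gamma-7n\xi)\Lambda\le\OPT-\gamma\Lambda_0/2.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:svd}]
The bound on the cost follows from Lemma~\ref{lem:critical}. The grid has $O(\beta^{-1}\ln(\Lambda_1/\Lambda_0))$ points, which is polynomial in the input size and $1/\gamma$. Each $f_{\Lambda'}$ is convex and can be evaluated to any precision in polynomial time, so the ellipsoid method~\cite{GLS} finds $\tilde y$. A rational basis for $V$ is obtained from an SVD computed to polynomially many bits. Ranks and costs are computed exactly.
\end{proof}

\section{Reweighted volume sampling}
We turn to Theorem~\ref{thm:main}. Throughout this section, $s=r+1$. We first collect the properties of volume sampling for fixed weights, and then show how to choose the weights.

\subsection{Sampling with fixed weights}
Suppose that $\rk(A)\ge s$, and let $w\in(0,1]^n$. Define
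\[ Z_j(w)=\sum_{|S|=j}\det\big(A\subb S^TA\subb S\big)\prod_{i\in S}w_i=e_j(M(w)), \]
where $e_j(M)$ is the sum of the $j\times j$ principal minors of $M$, and the equality is the Cauchy--Binet formula. A \emph{volume sample of size $j$} is a random set $S$ chosen with probability proportional to its term in this sum. Let
\[ p_i(w)=\frac{w_i}{Z_s}\cdot\frac{\partial Z_s}{\partial w_i} \]
be the probability that $i$ belongs to a volume sample of size $s$. Note that $\sum_ip_i=s$. The $Z_j$ are, up to sign, coefficients of a characteristic polynomial, and they are affine in each $w_i$. So they and the $p_i$ can be computed exactly in polynomial time.

\begin{lemma}\label{lem:volume}
Let $S$ be a volume sample of size $r$, and let $\mu=Z_s/Z_r$. Then
\[ w_i\,\E\norm{\Pi_S^\perp a_i}^2=\mu p_i\quad\text{for all $i$,}\qquad\text{and}\qquad \OPT\ge\mu\big(s-k-m\max_ip_i\big). \]
\end{lemma}
\begin{proof}
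Let $Q=\E\,\Pi_S^\perp$, so that $0\preceq Q\preceq I$, and let $M=M(w)$. Appending a column $x$ to $A\subb S$ multiplies the Gram determinant by $\norm{\Pi_S^\perp x}^2$. Applying Cauchy--Binet with $x$ as an extra column of weight $z$, we get
\begin{equation}\label{eq:affine}
e_s(M+zxx^T)=Z_s+z\,Z_r\cdot x^TQx .
\end{equation}
Both sides are polynomials in $z$, so this holds for all real $z$. Taking $x=a_i$ gives $\partial Z_s/\partial w_i=Z_r\cdot a_i^TQa_i$, which is the first statement.

If $xx^T\preceq M$, then the left side of~\eqref{eq:affine} is non-negative at $z=-1$, and so $x^TQx\le\mu$. The second statement is now Lemma~\ref{lem:charge}, with $\ell_i=\mu p_i$, $\nu=\mu$ and $\tau=\mu\max_ip_i$.
\end{proof}

We also use the fact that volume sampling is negatively correlated. For all positive weights and all $i\ne j$, a volume sample of size $s$ contains both $i$ and $j$ with probability at most $p_ip_j$. This holds because fixed-size determinantal measures are strongly Rayleigh~\cite{BBL,AOR}. The difference of these two probabilities is $w_i\,\partial p_j/\partial w_i$, and therefore
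\begin{equation}\label{eq:monotone}
\text{decreasing $w_i$ does not decrease $p_j$, for any $j\ne i$.}
\end{equation}

\subsection{Incorporating outliers}
The algorithm repeatedly reduces the weight of the column that is most likely to be sampled. It uses the step size $\xi=1/(2n^3)$.

\begin{algorithm}[h]
\caption{Reweighted volume sampling}\label{alg:vol}
{\bf Input:} Matrix $A$, parameters $r,t$.\quad {\bf Output:} Sets of columns $S$ and $\cO$.
\begin{algorithmic}[1]
\State Initialize $w=(1,\dots,1)$ and $\cO=\emptyset$.
\While{$|\cO|<t$ and $\rk(A\subb{\overline\cO})>r$}
\State Let $i\in[n]$ maximize $p_i(w)$. \Comment{$i$ may already be in $\cO$}
\State Set $w_i\leftarrow(1-\xi)w_i$ and $\cO\leftarrow\cO\cup\{i\}$.
\EndWhile
\If{$\rk(A\subb{\overline\cO})\le r$} let $S$ be a column basis of $A\subb{\overline\cO}$.
\Else{} let $S$ be a volume sample of size $r$ for the weights $w$.
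\EndIf
\State \Return $(S,\cO)$
\end{algorithmic}
\end{algorithm}

\paragraph{Proof outline.} When the loop ends, the $t$ columns of $\cO$ all have essentially the largest value of $p_i$. They therefore carry at least $\rho$ times as much mass as the true outliers do. This is exactly what is needed to cancel the last term in Lemma~\ref{lem:volume}.

\begin{lemma}\label{lem:loop}
The loop ends after polynomially many iterations. If at that point $\rk(A\subb{\overline\cO})>r$, then the final weights satisfy $\sum_{i\in\cO}p_i\ge\rho m\max_ip_i$.
\end{lemma}
\begin{proof}
An iteration that chooses $i$ multiplies $Z_s$ by $1-\xi p_i\le1-\xi/n$. Initially $Z_s\le\Gamma^s$. At the start of every iteration, there are $s$ independent integer columns of weight $1$, so $Z_s\ge1$. Hence there are at most $1+(ns/\xi)\ln\Gamma$ iterations. In particular, the weights have polynomial bit length.

Now suppose that the final rank exceeds $r$. Then $|\cO|=t$, and $s,t\le n$. Let $p^*$ be the smallest value of $\max_ip_i$ at the start of an iteration, and let $p^0$ be the vector of probabilities at that moment. Let $p$ be the final vector.

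Take any $i\in\cO$. Just before it was last chosen, its probability was some $q\ge p^*$. Just after, it was $(1-\xi)q/(1-\xi q)\ge(1-\xi)q$. By~\eqref{eq:monotone}, it has not decreased since. Thus
\begin{equation}\label{eq:lower}
p_i\ge(1-\xi)p^*\quad\text{for all }i\in\cO.
\end{equation}
For $i\notin\cO$, \eqref{eq:monotone} gives $p_i\ge p^0_i$. As $p_i^0\le p^*$, we have $p_i\ge p_i^0-\xi p^*$ for every $i\in[n]$. Both vectors sum to $s$, and so $\max_ip_i\le(1+n\xi)p^*$. Combining this with~\eqref{eq:lower},
\[ \sum_{i\in\cO}p_i\ge t\,\frac{1-\xi}{1+n\xi}\max_ip_i\ge\big(t-t(n+1)\xi\big)\max_ip_i\ge\Big(t-\frac1n\Big)\max_ip_i. \]
Finally, $\rho m=sm/(s-k)$ is less than $t$ and has denominator at most $n$. So $\rho m\le t-1/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V$ be the span of $A\subb S$. If the final rank is at most $r$, the cost is zero. Otherwise, let $p_{\max}=\max_ip_i$. The columns outside $\cO$ have weight $1$, so Lemmas~\ref{lem:volume} and~\ref{lem:loop} give
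\[ \E\cost(V,\cO)=\mu\sum_{i\notin\cO}p_i\le\mu\,(s-\rho m\,p_{\max})=\rho\mu\,(s-k-m\,p_{\max})\le\rho\cdot\OPT. \]

We derandomize by conditional expectations, as in~\cite{DR,GS}. Let $F$ be an independent set of at most $r$ columns. Conditioned on $F\subseteq S$, the set $S\setminus F$ is a volume sample of size $r-|F|$ from the vectors $\Pi_F^\perp a_i$, with the same weights. So the conditional expected cost can be computed exactly from~\eqref{eq:affine}. If $|F|<r$, it is a convex combination of the corresponding values for the independent sets $F\cup\{j\}$. We can therefore add one column at a time without increasing it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Take $r+1=k+\lceil k/\min\{\eps,\delta\}\rceil$, so that $\rho\le1+\min\{\eps,\delta\}$, and take $t=\lfloor\rho m\rfloor+1$. Apply Theorem~\ref{thm:main}. If $|\cO|=t$, move one column from $\cO$ into $S$. This does not increase the cost.
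\end{proof}

\section{Limits of approximation}
We prove Theorem~\ref{thm:hard} by a reduction from a balanced cut problem. An instance is an undirected graph on $[N]$, with non-negative rational capacities $c_e$ and a rational probability measure $\pi$ on the vertices. Let $c(S)$ be the total capacity of the edges leaving $S$. For rational constants $\alpha\in(0,1)$ and $\eta\in(0,1/2)$, the problem $\Sep(\alpha,\eta)$ is to distinguish between:
\begin{quote}
YES: some $S$ has $|\pi(S)-\alpha|\le\eta$ and $c(S)\le\eta$.\\
NO: every $T$ with $\eta\le\pi(T)\le1-\eta$ has $c(T)\ge1$.
\end{quote}

\paragraph{Notes on our reductions.} The reduction of~\cite{HM} uses one vector per edge, so that the rank counts the vertices touched. We instead make the rank equal to the value of a minimum cut, up to a small error, as in the linear representation of gammoids~\cite{IP}. This lets any large constant gap for cuts become an almost complete gap for subspaces. The reduction is deterministic. Appending zero columns makes $m/n$ as small as desired, so the hardness is not caused by a large fraction of outliers.

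\subsection{Reduction from balanced cuts}
We need an explicit matrix that behaves like a generic one with a given block pattern. Consider a bipartite graph between $n_1$ \emph{column blocks} of sizes $g_i$ and $n_2$ \emph{row blocks} of sizes $h_j$. For a set $\cB$ of column blocks, let $\nb(\cB)$ be the set of adjacent row blocks. We write $g(\cdot)$ and $h(\cdot)$ for total sizes.

\begin{lemma}\label{lem:matrix}
In time polynomial in the number and sizes of the blocks, we can construct an integer matrix $H$ that vanishes on all non-adjacent pairs of blocks and has the following property. For every set $\cB$ of column blocks, the submatrix formed by these columns has nullity at most
\[ \max_{\cB'\subseteq\cB}\big(g(\cB')-h(\nb(\cB'))\big)+n_1n_2. \]
\end{lemma}

This is a block version of the matching criterion of~\cite{CGGRT,KS}. It is proved in Appendix~\ref{sec:matrix}.

\begin{lemma}\label{lem:reduction}
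An instance of $\Sep(\alpha,\eta)$ can be mapped in polynomial time to a list of $n$ integer points in $\R^d$, where $n,d\ge1/\eta$, so that the following hold.
\begin{itemize}
\item In the YES case, some subspace of dimension at most $(\alpha+3\eta)d$ contains at least $(\alpha-2\eta)n$ points.
\item In the NO case, every subspace containing at least $3\eta n$ points has dimension at least $(1-2\eta)d$.
\end{itemize}
\end{lemma}
\begin{proof}
Truncating the capacities at $1$ preserves both cases, so assume $c_e\le1$. Let $D=\lceil3N^3/\eta\rceil$, so that $N+N^2+N^3\le\eta D$. Put $\pi'_v=\lceil D\pi_v\rceil$ and $c'_e=\lceil Dc_e\rceil$. For every set $T$,
\[ 0\le\pi'(T)-D\pi(T)\le N,\qquad 0\le c'(T)-Dc(T)\le N^2. \]
Let $D'=\pi'([N])$.

\paragraph{The subspaces.} For each vertex $v$, create a row block of size $\sum_{e\ni v}c'_e$, and a column block of size $\pi'_v$ adjacent only to it. For each edge $e$, create a column block of size $2c'_e$, adjacent to the row blocks of its two endpoints. Then $n_1n_2\le N^3$. Let $H$ be given by Lemma~\ref{lem:matrix}, and let $d=\dim\ker H$. Using an integer basis of $\ker H$, identify its dual space with $\R^d$. Each coordinate functional then becomes an integer vector. Let $U_v$ be the span of the coordinate functionals in the column blocks adjacent to $v$, and let $U_S=\sum_{v\in S}U_v$.

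Let $\cB(T)$ consist of the column blocks of the vertices in $T$ and of the edges inside $T$. Then
\[ g(\cB(T))-h(T)=\pi'(T)-c'(T). \]
The annihilator of $U_S$ consists of the vectors in $\ker H$ supported on $\cB(\overline S)$. We claim that
\begin{equation}\label{eq:codim}
0\le(d-\dim U_S)-\max_{T\subseteq\overline S}\big(\pi'(T)-c'(T)\big)\le N^3.
\end{equation}
The lower bound holds because the columns in $\cB(T)$ are supported on $h(T)$ rows. The upper bound follows from Lemma~\ref{lem:matrix}, since any $\cB'\subseteq\cB(\overline S)$ is contained in $\cB(T)$ for $T=\nb(\cB')\subseteq\overline S$. Taking $S=\emptyset$ gives $D\le D'\le d\le D'+N^3$.

\paragraph{The points.} Let $R=\lceil Nd/\eta\rceil$. For each $v$, take an integer basis $u_1,u_2,\dots$ of $U_v$, and output the points $\sum_lz^{l-1}u_l$ for $z=1,\dots,R\pi'_v$. There are $n=RD'$ points in all. A non-zero linear functional on $U_v$ takes the values of a non-zero polynomial in $z$ of degree less than $d$. So a subspace that does not contain $U_v$ contains fewer than $d$ of the points of $v$.

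\paragraph{YES case.} Let $S$ be the promised set. Using $T=\overline S$ in~\eqref{eq:codim},
\[ \dim U_S\le\pi'(S)+c'(S)+N^3\le(\alpha+3\eta)D\le(\alpha+3\eta)d. \]
The fraction of points in $U_S$ is at least $\pi'(S)/D'\ge(\alpha-\eta)/(1+\eta)\ge\alpha-2\eta$.

\paragraph{NO case.} Suppose that $W$ contains at least $3\eta n$ points, and let $S=\{v:U_v\subseteq W\}$. The vertices outside $S$ account for at most $Nd\le\eta n$ of these points. So $\pi'(S)\ge2\eta D'$, and hence $\pi(S)\ge\eta$. Every $T\subseteq\overline S$ therefore has $\pi(T)<\eta$ or $c(T)\ge1$. In both cases $\pi'(T)-c'(T)\le\eta D+N$. By~\eqref{eq:codim},
\[ \dim W\ge\dim U_S\ge d-\eta D-N-N^3\ge(1-2\eta)d.\qedhere \]
\end{proof}

\subsection{Reductions from SSE and from sparsest cut}\label{sec:sources}
It remains to show that $\Sep(\alpha,\eta)$ is hard. Either of the following suffices.

\begin{hyp}[Small set expansion~\cite{RS}]\label{hyp:sse}
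For every $\eta>0$ there is $\sigma>0$ such that it is NP-hard to distinguish graphs in which some set of volume $\sigma$ has expansion at most $\eta$ from graphs in which every set of volume $\sigma$ has expansion at least $1-\eta$.
\end{hyp}

\begin{hyp}[Sparsest cut with a witness of constant measure]\label{hyp:usc}
For every $C>1$ there is $\sigma_0>0$ such that, for graphs with rational capacities and uniform $\pi$, it is NP-hard to distinguish between:
\begin{quote}
YES: some $S$ has $\sigma_0\le\pi(S)\le1/2$ and $c(S)\le\pi(S)$.\\
NO: every $T$ has $c(T)\ge C\,\pi(T)(1-\pi(T))$.
\end{quote}
\end{hyp}

Without the condition $\pi(S)\ge\sigma_0$, Hypothesis~\ref{hyp:usc} is Theorem~1.1 of~\cite{OAI}, with the capacities rescaled. That condition is not part of the statement of their theorem. It comes from the cut constructed in its proof; see~\cite[Lemma~3]{Bonnet}, which draws on~\cite[Sections 8.2--8.4]{OAI}.

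\begin{lemma}\label{lem:sep}
Under either hypothesis, $\Sep(\alpha,\eta)$ is NP-hard for all $\alpha$ and $\eta$.
\end{lemma}
\begin{proof}
\emph{Under Hypothesis~\ref{hyp:sse}.} We use Theorem~3.5 of Raghavendra, Steurer and Tulsiani~\cite{RST}, with both of its error parameters equal to $\eps_0$. Let $\pi$ be the stationary measure of a weighted graph, and let $c(T)$ be the probability that a step of the stationary random walk leaves $T$. For every integer $q$ and every small enough $\eps_0>0$, their theorem shows that it is hard to distinguish between:
\begin{quote}
YES: there are $q$ disjoint sets, each with measure $1/q$ and cut value at most $2\eps_0/q$.\\
NO: every $T$ has $c(T)\ge\Pr[X\ge z>X']-\eps_0$.
\end{quote}
Here $X,X'$ are standard Gaussians with correlation $1-\eps_0/2$, and $z$ is defined by $\Pr[X\ge z]=\pi(T)$.

Take $q\ge1/\eta$. In the YES case, the union of $\lfloor\alpha q\rfloor$ of the sets has measure within $\eta$ of $\alpha$, and cut value at most $2\eps_0$. In the NO case, if $\eta\le\pi(T)\le1-\eta$, then $|z|$ is bounded in terms of $\eta$. Considering $X\in[z,z+\sqrt{\eps_0}]$ gives $c(T)=\Omega_\eta(\sqrt{\eps_0})$. For small $\eps_0$ the ratio of the two bounds exceeds $1/\eta$, and we rescale the capacities.

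\medskip\noindent
\emph{Under Hypothesis~\ref{hyp:usc}.} Choose an integer $B$ with $(3/4)^B\le\eta$. Let $C=2B/\eta^2$ and $R=B\lceil1/\sigma_0\rceil$. Form the Cartesian power of the graph, on $[N]^R$ with the uniform measure. Two tuples $x,x'$ that differ only in coordinate $i$ are joined with capacity $c_{x_ix'_i}/N^{R-1}$. The cut value of a set is then the sum, over the $R$ coordinates, of the average cut value of its sections along that coordinate.

In the NO case, the Efron--Stein inequality shows that a set of measure $\sigma\in[\eta,1-\eta]$ has cut value at least $C\sigma(1-\sigma)\ge C\eta/2=B/\eta$.

In the YES case, let $\sigma=\pi(S)$ and $l=\lceil1/(2\sigma)\rceil\le1/\sigma$. Take $B$ disjoint groups of $l$ coordinates, and record for each group whether it has an entry in $S$. A group has no such entry with probability $(1-\sigma)^l\in[1/4,3/4]$. So each of the $2^B$ patterns has probability at most $\eta$, and some union of patterns has measure within $\eta$ of $\alpha$. Every section of this union is one of $\emptyset$, $S$, $\overline S$ and $[N]$, and only $Bl$ coordinates matter. Its cut value is therefore at most $Bl\,c(S)\le B$. Multiplying the capacities by $\eta/B$ finishes the proof.
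\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Since $1/a+1/b>1$, there is a rational $\alpha$ with $1-1/b<\alpha<1/a$. Choose $\eta$ so small that
\[ a(\alpha+3\eta)<1-3\eta\qquad\text{and}\qquad b(1-\alpha+2\eta)<1-4\eta. \]
Apply Lemmas~\ref{lem:sep} and~\ref{lem:reduction}, and set $k=\lfloor(\alpha+3\eta)d\rfloor$ and $m=\lfloor(1-\alpha+2\eta)n\rfloor$. In the YES case, $\OPT=0$. We also have $ak+1<(1-2\eta)d$ and $bm+1<(1-3\eta)n$. So in the NO case, no subspace of dimension at most $ak+1$ contains all but $bm+1$ of the points. A proposed solution can be checked exactly, and hence finding one distinguishes the two cases.
\end{proof}

\appendix
\section{An explicit block matrix}\label{sec:matrix}
We prove Lemma~\ref{lem:matrix}. The construction adapts that of~\cite{CGGRT} (see also~\cite{KS}) to blocks of unequal sizes. The Wronskian argument goes back to~\cite{GK}.

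Number the column blocks $1,\dots,n_1$ and the row blocks $1,\dots,n_2$, and let $\Delta=\sum_ig_i+n_1+1$. Index the columns by pairs $(i,u)$ with $1\le u\le g_i$, and the rows by pairs $(j,v)$ with $0\le v<h_j$. If $i$ and $j$ are adjacent, the entry of $H$ is the coefficient of $(x+j)^v$ in the expansion of $(x-i)^{\Delta-u}$ around $x=-j$. Otherwise it is zero. These are integers of polynomial bit length.

Fix $\cB$, and let $h^-_j=\max\{h_j-n_1,0\}$. Apply the deficiency form of Hall's theorem, with $g_i$ copies of each $i\in\cB$ and $h_j^-$ copies of each $j$. Let $f_i\le g_i$ be the number of copies of $i$ covered by a maximum matching. Then
\begin{equation}\label{eq:hall}
f(\cB')\le h^-(\nb(\cB'))\quad\text{for all }\cB'\subseteq\cB,
\end{equation}
and
\[ g(\cB)-f(\cB)=\max_{\cB'\subseteq\cB}\big(g(\cB')-h^-(\nb(\cB'))\big)\le\max_{\cB'\subseteq\cB}\big(g(\cB')-h(\nb(\cB'))\big)+n_1n_2. \]
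It thus suffices to show that the columns $(i,u)$ with $i\in\cB$ and $u\le f_i$ are linearly independent.

A dependence among them gives polynomials $P_i$, not all zero, with the following properties. Each $P_i$ has degree less than $\Delta$ and vanishes to order at least $\Delta-f_i$ at $x=i$. For each $j$, the sum $R_j$ of the $P_i$ with $i$ adjacent to $j$ vanishes to order at least $h_j$ at $x=-j$. Let $\cB'=\{i:P_i\ne0\}$, and let $l\ge1$ be the dimension of the span of the $P_i$.

The Wronskian $W$ of a basis of this span is a non-zero polynomial, and it changes only by a constant factor when the basis changes. Choosing a basis with distinct degrees shows that $\deg W\le l(\Delta-l)$. If a non-zero member of the span vanishes to order $o$ at a point, then including it in the basis shows that $W$ vanishes to order at least $o-l+1$ there.

Counting the zeros of $W$ at the points $i\in\cB'$ gives
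\[ |\cB'|(\Delta-l+1)-f(\cB')\le l(\Delta-l). \]
Since $\Delta-l>f(\cB')$, this forces $|\cB'|=l$. So the non-zero $P_i$ are linearly independent, and $R_j\ne0$ for every $j\in\nb(\cB')$. Then $W$ also vanishes to order at least $h_j^-$ at $-j$ for each such $j$. Counting again,
\[ l(\Delta-l+1)-f(\cB')+h^-(\nb(\cB'))\le l(\Delta-l). \]
This gives $f(\cB')>h^-(\nb(\cB'))$, which contradicts~\eqref{eq:hall}. \qed

\end{document}
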